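# Derivations are triangular: a short proof that HH¹ is strongly solvable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubio y Degrassi, Schroll and Solotar proved that $\mathrm{HH}^1(A)$ is strongly solvable if the Ext-quiver of $A$ has no loops and no parallel arrows. We give a two-step proof from Wedderburn's structure theorem and the Leibniz rule. The same proof strengthens their criterion for quivers with loops. Separately, we prove their application to tame symmetric algebras without using any classification of those algebras.

## 1. Results and earlier work

Algebras are finite-dimensional over a field $K$, and $J$ denotes the Jacobson radical. We write $\mathrm{HH}^1(A)=\mathrm{Der}(A)/\mathrm{Inn}(A)$. A Lie algebra is *strongly solvable* if its derived algebra is nilpotent. The algebra $A$ is *split* if $A/J=\prod_S\mathrm{End}_K(S)$, where $S$ runs over the simple modules. By Wedderburn's theorem this is automatic when $K$ is algebraically closed.

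**Theorem 1.** *Let $A$ be split, with $\dim\mathrm{Ext}^1_A(S,T)\le1$ for all simple modules $S,T$. Assume that either*

- (a) *$\mathrm{Ext}^1_A(S,S)=0$ for every simple $S$, or*
- (b) *every derivation of $A$ preserves $J$.*

*Then $\mathrm{HH}^1(A)$ is a quotient of a Lie algebra of triangular matrices over $K$. In particular, it is strongly solvable.*

Case (a) gives the main theorem of Rubio y Degrassi, Schroll and Solotar [RSS, Theorem 1.1]. Case (b) gives their Theorem 1.2, with "solvable" improved to "strongly solvable".

**Earlier proofs.** The monomial case of (a) follows from Strametz [St]. The proof in [RSS] computes brackets on a complex of parallel paths for graded algebras. It then applies the reduction to $A/J^2$ due to Eisele and Raedschelders [ER].

The simplest earlier proof I know is that of Linckelmann and Rubio y Degrassi [LR, §§2–3], which also covers split algebras. It has five steps:

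1. Normalise derivations on a Wedderburn–Malcev complement.
2. Show by Nakayama's lemma that they preserve $J$.
3. Filter the resulting Lie algebra.
4. Identify the kernel of $\mathrm{HH}^1(A)\to\mathrm{HH}^1(A/J^2)$.
5. Show, using Morita invariance, that the target is abelian.

**What is new.** We read a derivation as a self-extension of each simple module. Splitting these extensions moves *all* its values into $J$, and such derivations are simultaneously triangular. This removes the Wedderburn–Malcev theorem, Morita invariance, the radical-preservation lemma and the comparison with $\mathrm{HH}^1(A/J^2)$. The idea that derivations act diagonally on arrows is common to [St, RSS, LR]. Derivations with values in $J$ are also used by Linckelmann and Wang [LW].

Section 2 contains the whole proof of Theorem 1. Section 3 treats the application [RSS, Theorem 1.3] and is not needed for Theorem 1.

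## 2. Proof of Theorem 1

Let $e_1,\dots,e_m$ be the diagonal matrix units of $A/J$, and put $S_i=(A/J)e_i$. Recall the usual description of the Ext-quiver:
$$\dim e_j(J/J^2)e_i=\dim\mathrm{Ext}^1_A(S_i,S_j).\tag{1}$$
(The sequence $0\to J\to A\to A/J\to0$ gives $\mathrm{Ext}^1_A(A/J,S_j)=\mathrm{Hom}_A(J/J^2,S_j)$. Now take the $e_i$-component.)

Consider the Lie algebra
$$L=\{D\in\mathrm{Der}(A): D(A)\subseteq J\}.$$

**Step 1: $L$ maps onto $\mathrm{HH}^1(A)$.** Let $D$ be a derivation and $\rho:A\to\mathrm{End}_K(S)$ a simple representation. By the Leibniz rule,
$$a\longmapsto\begin{pmatrix}\rho(a)&\rho(Da)\\0&\rho(a)\end{pmatrix}$$
is a representation, an extension of $S$ by $S$. It splits: in case (a) by hypothesis, and in case (b) because $J$ annihilates it. Splitting means that $\rho(Da)=[c_S,\rho(a)]$ for some $c_S\in\mathrm{End}_K(S)$ and all $a$. Choose $c\in A$ acting as $c_S$ on each $S$. Then $Da-[c,a]$ annihilates every simple module, so $D-[c,-]\in L$.

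**Step 2: $L$ is triangular.** For $D\in L$, $x\in J$ and $a,b\in A$, the Leibniz rule gives
$$D(axb)\equiv a\,D(x)\,b\pmod{J^2}.$$
So $L$ preserves each summand $e_j(J/J^2)e_i$ of $J/J^2$. By (1) these have dimension at most one, so $J/J^2$ has a basis of common eigenvectors for $L$. The nonzero products of $n$ of these span $J^n/J^{n+1}$, and they are again common eigenvectors by the Leibniz rule. Also $L$ acts as zero on $A/J$. Thus $L$ is diagonal on every layer of $A\supseteq J\supseteq J^2\supseteq\dots\supseteq0$, and hence triangular on $A$.

Commutators of triangular matrices are strictly triangular. So $[L,L]$ is nilpotent, and so is its image, the derived algebra of $\mathrm{HH}^1(A)$. ∎

**Remark (hypothesis (b)).** The precise hypothesis of [RSS, Theorem 1.2] is the condition $\Sigma_0(A)=\varnothing$ of their Section 3. It says that derivations of $A=KQ/I$ vanishing on the vertices send arrows into $J$. This is equivalent to (b). Indeed, inner derivations preserve $J$, and for any derivation $D$ the derivation
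$$D+\Big[\sum_{e\in Q_0}eD(e),\,-\Big]\tag{2}$$
vanishes on the vertices.

**Remark (nilpotency class).** The bound of [LR] also follows. Suppose $J^\ell=0$ with $\ell\ge2$. Elements of $[L,L]$ send $J^n$ into $J^{n+1}$ for all $n\ge0$. A bracket of $\ell-1$ of them is therefore a derivation $A/J\to J^{\ell-1}$, which is inner because $A/J$ is separable. So the derived algebra of $\mathrm{HH}^1(A)$ has class at most $\ell-2$.

## 3. Tame symmetric algebras

Now let $K$ be algebraically closed of characteristic $p\ge0$. *Non-wild* means of finite or tame representation type.

**Theorem 2.** *Let $A$ be connected, basic, symmetric and non-wild. Then $\mathrm{HH}^1(A)$ is not solvable if and only if $A$ is one of the following:*

- (i) *$K[t]/(t^r)$, where $p$ is an odd prime dividing $r$;*
- (ii) *$K[x,y]/(x^2,y^2)$, where $p=2$;*
- (iii) *the trivial extension of the Kronecker algebra, where $p\ne2$.*

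By Morita invariance this contains [RSS, Theorem 1.3], which is proved there family by family for the lists of Erdmann and Skowroński. Eisele and Raedschelders [ER] treat the radical-preserving part of $\mathrm{HH}^1$ without lists, and the whole of $\mathrm{HH}^1$ for non-local algebras when $p=2$. To my knowledge the complete statement is new. We borrow from [ER] the use of corner algebras and of $\mathfrak{sl}_2$-invariant relations.

### 3.1. Preliminaries

Fix a complete set of primitive orthogonal idempotents, the *vertices*. Put $V_{ef}=e(J/J^2)f$, the space of arrows $e\to f$. The *quadratic relations* form the kernel of $\bigoplus V_{ef}\otimes V_{fg}\to J^2/J^3$. Together with the paths of length three, they present $A/J^3$.

We use the following classical facts about representation type.

- **(W1)** Quotients and corners $eAe$ (for any idempotent $e$) of a non-wild algebra $A$ are non-wild [E, I.4]. So is any subalgebra $B$ that is a direct summand of $A$ as a $B$-bimodule [BD, Proposition 2].
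- **(W2)** The path algebra of $\bullet\rightrightarrows\bullet\to\bullet$ is wild. The separated quiver of a non-wild algebra is a union of Dynkin and Euclidean diagrams (see [ER, §4]). Hence $\dim V_{ef}\le2$, and if equality holds, no other arrow starts at $e$ or ends at $f$.
- **(W3)** For all $b,c\in K$, the quotient of $K\langle x,y\rangle$ by $y^2$, $bxy+cyx$ and all words of length three is wild [R, (1.1)]. Let $\Lambda$ denote the case $b=1$, $c=-1$.

Let $\lambda$ be a symmetrising form on $A$. Its kernel contains no nonzero one-sided ideal. It restricts to a symmetrising form on every corner, pairs $eAf$ perfectly with $fAe$, and vanishes on $eAf$ for distinct vertices $e,f$.

Let $P=[P,P]$ be a perfect Lie algebra of derivations vanishing on the vertices. If $\mathrm{HH}^1(A)$ is not solvable, then (2) and the derived series give such a $P\neq0$. **We show that $P\ne0$ forces (i), (ii) or (iii).** Note that $P$ acts on every corner given by a set of vertices, with perfect image.

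Suppose that $P$ preserves $J$. Its image in $\mathfrak{gl}(V_{ef})$ is perfect. So either this image is zero, or $p\ne2$, $\dim V_{ef}=2$ and the image is $\mathfrak{sl}(V_{ef})$. In the second case call $V_{ef}$ *active*. If no $V_{ef}$ is active, then $P$ is triangular as in Step 2, hence zero. Thus:

$$\text{if }P\ne0\text{ preserves }J,\text{ then }p\ne2\text{ and some }V_{ef}\text{ is active.}\tag{3}$$

An arbitrary $D\in P$ satisfies $D(J^{n+1})\subseteq J^n$. Define a linear form $\theta_D$ on $J/J^2$ by $Dv\equiv\theta_D(v)e\pmod J$ for $v\in V_{ee}$, and $\theta_D=0$ on non-loops. Then $D$ preserves $J$ exactly when $\theta_D=0$. Since $D(J^3)\subseteq J^2$, every quadratic relation is killed by
$$\partial_D:\ v\otimes w\longmapsto\theta_D(v)w+\theta_D(w)v.$$

### 3.2. Two loops

**Lemma 3.** *If $A$ is local, $\dim J/J^2=2$ and $P\ne0$, then (ii) holds.*

*Proof.* Put $V=J/J^2$, and let $R\subseteq V\otimes V$ be the quadratic relations. A binary quadratic form has a nontrivial zero, so any one tensor has zero $x^2$-coefficient in a suitable basis $x,y$. Thus (W3) gives
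$$\dim R\ge2,\qquad R\not\subseteq\langle y^2,\,xy-yx\rangle\ \text{ for every basis }x,y.\tag{4}$$
Let $\Gamma=\langle x^2,y^2,xy+yx\rangle$ be the span of all tensors $v\otimes v$.

*Case $p\ne2$.* If $\theta_D\ne0$, choose a basis with $\theta_D(x)=1$ and $\theta_D(y)=0$. Then $\ker\partial_D=\langle y^2,xy-yx\rangle$, contrary to (4). So $P$ preserves $J$, and $V$ is active by (3).

The $\mathfrak{sl}_2$-module $V\otimes V$ is the sum of the simple module $\Gamma$ and a line. Hence $R\supseteq\Gamma$, which gives $J^3=0$ and $x^2=y^2=xy+yx=0$. Then $2\lambda(xy)=0$, so $J^2=0$. Now $J\cap\ker\lambda$ is a nonzero ideal, a contradiction.

*Case $p=2$.* By (3) some $\theta_D$ is nonzero, so $R\subseteq\ker\partial_D=\Gamma$. If $R=\Gamma$, then $J^3=0$ and (ii) holds. Otherwise $R$ is the kernel of a nonzero linear form $\varphi$ on $\Gamma$. By (4), the quadratic form $v\mapsto\varphi(v\otimes v)$ is not a square. It therefore has two independent zeros, and we may assume $R=\langle x^2,y^2\rangle$. We derive a contradiction.

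Each $J^n/J^{n+1}$ is spanned by alternating words. The words $xyx,yxy$ are independent modulo $J^4$. Otherwise, multiplying a dependence by $x$ and $y$ on either side gives $J^4=J^5$, so $J^4=0$. Then $\lambda(xyx)=\lambda(x^2y)=0$ and likewise $\lambda(yxy)=0$, so $J^3=0$. But then $xy-yx$ spans a nonzero ideal in $\ker\lambda$.

Adding suitable multiples of $xy$ to $x$ and $y$, we arrange that
$$x^2\equiv\mu\,yxy,\qquad y^2\equiv\nu\,xyx\pmod{J^4}.$$
Write $x^2\equiv\mu\,yxy+\sigma_1xyxy+\sigma_2yxyx\pmod{J^5}$ and $\sigma=\sigma_1+\sigma_2$. For $D\in P$ write
$$Dx\equiv a+bx+cy+d_1xy+d_2yx\pmod{J^3},\qquad Dy\equiv a'+b'y+c'x\pmod{J^2},$$
and put $d=d_1+d_2$. Applying $D$ to the relation for $x^2$ gives, modulo $J^4$,
$$c(xy+yx)+d\,xyx\equiv\mu\big(a'(xy+yx)+\nu a\,xyx+b\,yxy\big)+\sigma(a'xyx+a\,yxy).$$
Hence $c=\mu a'$ and $d=\mu\nu a+\sigma a'$. By symmetry, $c'=\nu a$.

For $D,E\in P$, the coefficient of $x$ in $D(Ex)$ is
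$$b_Eb_D+c_Ec'_D+d_Ea'_D=b_Eb_D+\mu\nu(a'_Ea_D+a_Ea'_D)+\sigma a'_Ea'_D.$$
This is symmetric in $D,E$, so $b$ vanishes on $[P,P]=P$. The constant term of $D(Ex)$ is then $b_Ea_D+c_Ea'_D=\mu a'_Ea'_D$. This is also symmetric, so $a$ vanishes on $P$. Likewise $a'$ vanishes. Thus $P$ preserves $J$, contradicting (3). ∎

By (W2), two loops at a vertex force $A$ to be local. So we may now assume that each vertex has at most one loop.

The case $p=2$ then ends by an argument from [ER, §4]. Each quotient $A/A(1-e)A$ has the form $K[t]/(t^r)$. In characteristic two, polynomials satisfy $[f\partial_t,g\partial_t]=(fg)'\partial_t$ and $h''=0$. So the derivation algebra of $K[t]/(t^r)$ has abelian derived algebra, and $P$ acts on this quotient as zero. Hence $P(A)\subseteq\bigcap_eA(1-e)A\subseteq J$, and $P=0$ by (3).

**From now on $p\ne2$.**

### 3.3. The action at a vertex

Suppose that $P$ acts nontrivially on $eAe$ for a vertex $e$. By Lemma 3 applied to this corner, $eAe=K[t]/(t^r)$. Write $Dt=a_De+b_Dt+\cdots$. By (3) applied to the corner, the linear form $a$ on $P$ is nonzero. The identity $0=D(t^r)=ra_Dt^{r-1}$ shows that $p\mid r$. If $A$ is local, we have reached (i).

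We also have $a_{[D,E]}=a_Db_E-a_Eb_D$. As $P$ is perfect and $a\neq0$, the forms $a$ and $b$ are linearly independent.

**Lemma 4.** *If $A$ is not local, then $P$ acts trivially on $eAe$ for every vertex $e$.*

*Proof.* Suppose not, and keep the notation above. Choose a vertex $f\ne e$ with $eAf\ne0$.

We first show that $P$ acts nontrivially on $fAf$. Otherwise, for $m\in eAf$, $n\in fAe$ and $D\in P$, we have
$$\lambda(D(mn))=\lambda(D(nm))=0.$$
The products $mn$ span a nonzero ideal of $eAe$, and this ideal contains $t^{r-1}$. Therefore
$$0=\lambda(D(t^{r-1}))=-a_D\lambda(t^{r-2})-b_D\lambda(t^{r-1})\qquad(D\in P).$$
Since $\lambda(t^{r-1})\ne0$, this contradicts the independence of $a$ and $b$.

So $fAf=K[u]/(u^s)$, and $P$ does not preserve its radical either. A vector space is not the union of two proper subspaces. After rescaling $t$ and $u$, we therefore find $D\in P$ with $Dt\equiv e$ and $Du\equiv f$ modulo $J$.

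In the corner $B=(e+f)A(e+f)$, the elements $t,u$ are loops, because $D(J^2)\subseteq J$. By (W2), the other arrows of $B$ are a single $\beta:e\to f$ and a single $\gamma:f\to e$. The quadratic relations of $B$ lie in
$$\ker\partial_D=\langle\beta\gamma,\ \gamma\beta,\ t\beta-\beta u,\ \gamma t-u\gamma\rangle.$$
So $B$ maps onto the ten-dimensional algebra $C$ defined by these four relations and all paths of length three.

In $C$, the elements $x=t+u$ and $y=\beta+\gamma$ generate a copy of the five-dimensional wild algebra $\Lambda$. The element $e-f$ commutes with $x$ and anticommutes with $y$. Since $p\neq2$, we get $C=\Lambda\oplus\Lambda(e-f)$ as $\Lambda$-bimodules. This contradicts (W1). ∎

### 3.4. Double arrows

It remains to treat non-local $A$ with $P\ne0$. By Lemma 4, $P$ preserves $J$. By (3), some $V=V_{ef}$ is active, and $e\ne f$.

**Lemma 5.** *For any such $V$, the arrows starting at $f$ form an active space $U=V_{fg}$ with $g\ne f$. Moreover $eJ^2/eJ^3$ is a line $Kz$, and $vu=\langle v,u\rangle z$ for a perfect pairing of $V$ with $U$.*

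*Proof.* Since $eJ^2\supseteq eAf\cdot fAe\ne0$, some $X=e(J^2/J^3)g$ is nonzero. By (W2), $X$ is a quotient of $V\otimes U$, where $U=V_{fg}$ and $g\ne f$.

There are no arrows $e\to g$, so $eJg\subseteq J^2$ and $eJe\cdot eJg+eJg\cdot gJg\subseteq J^3$. The corner on the vertex set $\{e,g\}$ thus has at least $\dim X$ arrows $e\to g$. Hence $\dim X\le2$.

Suppose $U$ is not active. Then $X\cong V\otimes(U/U_0)$ for a proper subspace $U_0$. If $g=e$, this contradicts Lemma 4. If $g\ne e$, factor out from $A/J^3$ the other vertices, the arrows outside $V$ and $U$, and a hyperplane of $U$ containing $U_0$. The result is the wild path algebra of $e\rightrightarrows f\to g$, again a contradiction.

So $U$ is active, and by (W2) it contains all arrows starting at $f$. Since $\mathfrak{sl}_2$ is simple, the image of $P$ in $\mathfrak{sl}(V)\times\mathfrak{sl}(U)$ is either the whole product or the graph of an isomorphism. Accordingly, $V\otimes U$ is either simple or the sum of simple modules of dimensions 3 and 1. Thus $\dim X=1$. The resulting invariant pairing is perfect because $V$ and $U$ are simple. ∎

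Apply Lemma 5 to $V$ and then to $U$. If $W$ is the space of arrows starting at $g$, then $uw=\langle u,w\rangle z'$ for $u\in U$ and $w\in W$. Given $w$, choose $u\ne0$ with $\langle u,w\rangle=0$, and then $v$ with $\langle v,u\rangle=1$. In $J^3/J^4$ we get $zw=v(uw)=0$. Hence $eJ^3=eJ^4$, and so $eJ^3=0$. Likewise $fJ^3=0$.

Now $Kz=eJ^2\subseteq eAg$ is a right ideal. So $\lambda(z)\ne0$, which forces $g=e$. By (W2) and connectedness, $e$ and $f$ are the only vertices, and
$$A=(Ke\oplus Kf\oplus V)\oplus(U\oplus Kz\oplus Kz').$$
Rescale so that $\lambda(z)=\lambda(z')=1$. Then $vu=\lambda(vu)z$ and $uv=\lambda(vu)z'$. The first summand is the Kronecker algebra, and the second is its dual bimodule, with square zero. This is (iii).

### 3.5. The exceptions are not solvable

For basic $A$ we have $[A,A]\subseteq J$, so $\mathrm{Inn}(A)$ is solvable. It therefore suffices to find a nonzero perfect subalgebra of $\mathrm{Der}(A)$.

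In (i), take $\langle\partial_t,\,t\partial_t,\,t^2\partial_t\rangle\cong\mathfrak{sl}_2$. In (iii), let $\mathfrak{sl}(V)$ act naturally on $V$ and $U=V^*$, and as zero on $e,f,z,z'$.

In (ii), $\mathrm{Der}(A)=A\partial_x\oplus A\partial_y$ is itself perfect. Indeed, $x\partial_x=[\partial_y,xy\partial_x]$ and $y\partial_y=[\partial_x,xy\partial_y]$. Each of the other six monomial derivations equals its bracket with one of these two. This proves Theorem 2. ∎
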